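\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Bin}{\operatorname{Bin}}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\title{Octopuses with long tentacles:\\ families with pairwise intersections of growing size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
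Consider $\ell$ families of subsets of $\{1,\ldots,n\}$ such that sets from different families share at most $m$ elements. How large can the product of their sizes be? Kupavskii and Noskov found the asymptotic answer for constant $m$. Here $m$ is allowed to grow with $n$.

We determine the maximum up to a polynomial factor for all $m$, and extend the formula of Kupavskii and Noskov to $m=o(\sqrt n)$, which is best possible in general. For $m$ up to a constant fraction of $n$, we show that a simple class of constructions is optimal up to a factor $1+o(1)$. For three families this holds for all $m\le(1/2-\eps)n$, and gives a closed formula once $m\gg\sqrt n$. For any $\ell$ and $m=\lfloor\alpha n\rfloor$ with $\alpha<1/2$, we find the order of magnitude and show that the same constructions, with boundedly many exceptional points, come arbitrarily close to the maximum.
\end{abstract}

\section{Introduction}

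A polytope is $2$-level if, for every facet, the vertices outside that facet lie in one hyperplane parallel to it. Work on the numbers of vertices and facets of such polytopes led Aprile, Cevallos and Faenza~\cite{ACF} to the following fact: if $\mathcal A,\mathcal B$ are families of subsets of an $n$-element set and $|A\cap B|\le1$ for all $A\in\mathcal A$, $B\in\mathcal B$, then $|\mathcal A||\mathcal B|\le(n+1)2^n$. Frankl (see~\cite{KN1}) showed that for intersections of size at most $m$ the exact bound is $2^n\sum_{i\le m}\binom ni$, for all $n$ and $m$.

Kupavskii and Noskov~\cite{KN1,KN2} studied the same question for $\ell$ families. It amounts to colouring a complete $(m+1)$-uniform hypergraph with $\ell$ colours so as to maximize the product of the numbers of cliques in each colour. Their results concern constant $m$, and Bal, Cutler and Pebody~\cite{BCP} also obtained the order of magnitude for $m=1$. In this paper we treat several families and growing $m$.

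\subsection{Notation}

Let $\mm=(\mm_S)$ be a vector of non-negative integers indexed by the pairs $S\subset[\ell]=\{1,\ldots,\ell\}$. Throughout, $B=\binom\ell2$ and $\sigma=\sum_S\mm_S$, while $\sigma'$ is the same sum for $\mm'$. An integer $m$ in place of $\mm$ denotes the constant vector. Families $\ff_1,\ldots,\ff_\ell$ are \emph{$\mm$-overlapping} if $|F\cap F'|\le\mm_{jk}$ whenever $F\in\ff_j$, $F'\in\ff_k$ and $j\ne k$. The \emph{degree} $d_k(x)$ is the proportion of sets in $\ff_k$ that contain $x$. For $y\subset T$ we put $\ff(y,T)=\{F\setminus T:F\in\ff,\ F\cap T=y\}$.

An \emph{order} is a bijection $\pi:[\ell]\to\{0,\ldots,\ell-1\}$, and $\pi(k)$ is the \emph{level} of $k$. It \emph{sorts} $p\in\mathbb R^\ell$ if $\pi(j)<\pi(k)$ implies $p_j\ge p_k$. Logarithms are natural and $L=\log n$. Unless stated otherwise, constants $c,C>0$ and implied constants may depend on $\ell$ and on other fixed parameters, but not on $n$ or $\mm$.

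\subsection{Problem statement and results}

\begin{problem}
Find the maximum $s^*(n,\ell,\mm)$ of $\prod_k|\ff_k|$ over $\mm$-overlapping families $\ff_1,\ldots,\ff_\ell\subset2^{[n]}$, where $\mm$ may depend on $n$.
\end{problem}

With $0^0=1$ and $M(n,0)=2^n$, put
\[
M(n,\mm)=2^n\Big(\frac n\sigma\Big)^{\sigma}\prod_S\frac{\mm_S^{\mm_S}}{\mm_S!}.
\]
The main theorem of~\cite{KN1} says that $s^*(n,\ell,\mm)=(1+O(n^{-1/2}))M(n,\mm)$ for fixed $\ell$ and $\mm$. In~\cite{KN2} the error was reduced to $O(n^{-1})$, again for fixed $\mm$. Our first result is uniform in $\mm$.

\begin{theorem}\label{thm:small}
For each $\ell\ge2$ there is $c>0$ such that, whenever $\sigma\le c\sqrt n$,
\[
s^*(n,\ell,\mm)=\big(1+O(\sigma^2/n)\big)M(n,\mm).
\]
\end{theorem}

In the ``octopus'' construction of~\cite{KN1}, each point is used by only two families. For larger $\sigma$ one has to rank all the families at each point.

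\begin{definition}
Partition $[n]$ into possibly empty sets $A_\pi$, one for each order, and let $P_{kj}$ be the union of the $A_\pi$ with $\pi(j)<\pi(k)$. Choose integers $b_{kj}$ with $b_{kj}+b_{jk}=\mm_{jk}$. The families
\[
\ff_k=\{F\subset[n]:|F\cap P_{kj}|\le b_{kj}\text{ for all }j\ne k\}
\]
form an \emph{ordered system}. Let $t(n,\ell,\mm)$ be the largest value of $\prod_k|\ff_k|$ for such systems.
\end{definition}

Since $P_{kj}$ and $P_{jk}$ partition $[n]$, these families are $\mm$-overlapping. Finding $t$ is an optimization over $\ell!+B$ integers. For $\qq\in(0,1]^B$ put
\[
Z(\qq)=\max_\pi\prod_{k}\Big(1+\prod_{j:\,\pi(j)<\pi(k)}\qq_{jk}\Big),\qquad
U^*(n,\mm)=\inf_{\qq}Z(\qq)^n\prod_S\qq_S^{-\mm_S}.
\]

\begin{theorem}\label{thm:poly}
There is an absolute constant $C$ such that, for all $n\ge1$, $\ell\ge2$ and $\mm$,
\[
(n+1)^{-C\ell^3}\,U^*(n,\mm)\le t(n,\ell,\mm)\le s^*(n,\ell,\mm)\le U^*(n,\mm).
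\]
\end{theorem}

The function $\log Z(\qq)$ is convex in the variables $\log\qq_S$ and invariant under permutations of $[\ell]$. Hence for a constant vector $U^*(n,m)=U(n,Bm)$, where
\[
U(n,\sigma)=\inf_{0<q\le1}q^{-\sigma}Z(q)^n,\qquad Z(q)=\prod_{i=0}^{\ell-1}(1+q^i).
\]
For $0<\sigma<Bn/2$ the infimum is attained at the solution of
\begin{equation}\label{eq:q}
\sum_{i=0}^{\ell-1}i\,r_i=\frac\sigma n,\qquad\text{where } r_i=\frac{q^i}{1+q^i}.
\end{equation}
From now on $q$ denotes this solution and $Z=Z(q)$. Note that $q=\Theta(\sigma/n)$. Our main result removes the polynomial factor.

\begin{theorem}\label{thm:main}
Fix $\ell\ge3$ and $\eps>0$. Suppose that $0<\sigma\le(1/2-\eps)Bn$ and that $\mm_S\ge r_2n+\eps\sigma$ for all $S$. Then
\[
s^*(n,\ell,\mm)=(1+o(1))\,t(n,\ell,\mm).
\]
In particular, this holds for a constant vector if $1\le m\le4n/\ell^4$, and, when $\ell=3$, if $1\le m\le(1/2-\eps)n$.
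\end{theorem}

In the following cases we solve the remaining optimization.

\begin{corollary}\label{cor}
(i) If $m/\sqrt n\to\infty$ and $m\le(1/2-\eps)n$, then, with $v_i=nr_i(1-r_i)/3$,
\[
s^*(n,3,m)=\frac{(1+o(1))\,q^{-3m}\big(2(1+q)(1+q^2)\big)^n}{(2\pi)^{5/2}(1-q)^4(1-q^2)\,v_1v_2\sqrt{v_1+2v_2}}.
\]
(ii) Let $2\le h<\ell$, and suppose that in some tournament on $[\ell]$ any $h$ vertices have a common in-neighbour. If $m\to\infty$ and $m=o(n^{h/(h+1)})$, then
\[
s^*(n,\ell,m)=(1+o(1))(2\pi m)^{-B/2}\,U(n,Bm).
\]
\end{corollary}

Such tournaments exist for all $\ell\ge\ell_0(h)$ by a theorem of Erd\H os~\cite{Erd}. For $h=2$ they exist for all $\ell\ge7$: take the Paley tournament on seven vertices and let these vertices beat all the others. Common in-neighbours of pairs already play a role in~\cite{KN2}, for $m=1$. Since $\log Z=\log2+q+q^2/2+O(q^3)$, part (ii) gives $s^*\sim e^{\sigma^2/(2n)}M(n,m)$ for $\ell\ge7$ and $m=o(n^{2/3})$. So the relation $s^*\sim M$ does not in general extend beyond $\sigma=o(\sqrt n)$.

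The last theorem covers every linear $m$. An ordered system with an \emph{exceptional set} $E$ is defined as before, except that the $A_\pi$ partition $[n]\setminus E$ and the bound on $|F\cap P_{kj}|$ is a number $b_{kj}(F\cap E)\in\mathbb Z\cup\{-\infty\}$. We require $b_{kj}(y)+b_{jk}(y')+|y\cap y'|\le\mm_{jk}$ for all $y,y'\subset E$. Let $t_J$ be the largest product with $|E|\le J$, so that $t\le t_J\le s^*$.

Given $0<\alpha<1/2$, define $r_i$ by~\eqref{eq:q} with $\sigma/n=B\alpha$. Call a probability distribution $w$ on orders \emph{feasible} if $\sum_\pi w_\pi\min_{k\in S}r_{\pi(k)}=\alpha$ for all pairs $S$; the uniform distribution is an example. Let $R_k(w)$ be the rank of the characteristic vectors of the sets $\{j:\pi(j)<\pi(k)\}$ with $w_\pi>0$. Let $R=R(\ell,\alpha)$ be the minimum of $\sum_kR_k(w)$ over feasible $w$.

\begin{theorem}\label{thm:linear}
Fix $\ell\ge3$ and $0<\alpha<1/2$, and let $m=\lfloor\alpha n\rfloor$.

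(i) Both $s^*(n,\ell,m)$ and $t(n,\ell,m)$ are $\Theta\big(n^{-R/2}U(n,Bm)\big)$.

(ii) For each $\eps>0$ there is $J$ such that $s^*(n,\ell,m)\le(1+\eps)t_J(n,\ell,m)$ for all large $n$.
\end{theorem}

For $\alpha\ge1/2$ the order of magnitude is trivially $2^{\ell n}$. We do not know whether exceptional points are ever needed in (ii). For $m=(1/2-o(1))n$, and for very unbalanced vectors beyond the range of Theorem~\ref{thm:small}, we have only Theorem~\ref{thm:poly}.

Section~\ref{sec:tools} contains the tools and Section~\ref{sec:count} studies ordered systems. After a sketch in Section~\ref{sec:sketch}, we prove the lower bounds in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. Corollary~\ref{cor} is derived in Section~\ref{sec:cor}.

\section{Tools}\label{sec:tools}

\subsection{Correlation inequalities}

Let $\vee$ and $\wedge$ denote the families of pairwise unions and intersections. We need the following case of an inequality of Rinott and Saks, found independently by Aharoni and Keich~\cite{AK}.

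\begin{theorem}[{\cite[Theorem 4.1]{RS}}]\label{thm:RS}
Any families $\ff_1,\ldots,\ff_\ell$ of subsets of a finite set satisfy
$\prod_{k}|\ff_k|\le\prod_{i=1}^\ell\big|\bigvee_{I\in\binom{[\ell]}i}\bigwedge_{k\in I}\ff_k\big|$.
\end{theorem}

\subsection{Entropy}

Write $H(p)$ for the binary entropy and $D(\cdot\|\cdot)$ for the relative entropy, identifying $p\in[0,1]$ with a Bernoulli distribution. We use the chain rule, Pinsker's inequality, and the superadditivity of $D(\cdot\|\mu)$ over disjoint sets of coordinates when $\mu$ is a product measure. For $0<r\le1/2$,
\begin{equation}\label{eq:hell}
(\sqrt p-\sqrt r)^2\le D(p\|r)\le18\log(e/r)(\sqrt p-\sqrt r)^2.
\end{equation}
The first inequality is standard. For the second, use $D\le2(p-r)^2/r$ if $p\le4r$, and $D\le p\log(1/r)$ otherwise.

For $p\in[0,1]^\ell$ define
\[
\Delta(p)=\log Z(\qq)-\sum_kH(p_k)-\sum_{j<k}\min(p_j,p_k)\log\qq_{jk}.
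\]
Given an order $\pi$, put $z_k=\prod_{\pi(j)<\pi(k)}\qq_{jk}$. Then $\sum_kp_k\log z_k\le\sum_{j<k}\min(p_j,p_k)\log\qq_{jk}$, with equality if $\pi$ sorts $p$. Also $H(p_k)+p_k\log z_k=\log(1+z_k)-D\big(p_k\|\frac{z_k}{1+z_k}\big)$. It follows that $\min_p\Delta(p)=0$. If all $\qq_S$ equal $q$ and $\pi$ sorts $p$, then
\begin{equation}\label{eq:delta}
\Delta(p)=\sum_kD(p_k\|r_{\pi(k)})\ge\sum_k\big(\sqrt{p_k}-\sqrt{r_{\pi(k)}}\big)^2.
\end{equation}

The next proof uses the Knothe coupling, in the spirit of the transport proof of the four functions theorem by Gozlan, Roberto, Samson and Tetali~\cite{GRST}. For equal $\qq_S$ the lemma also follows from the functional inequality in~\cite{RS,AK}.

\begin{lemma}\label{lem:coupling}
For any probability distributions $f_1,\ldots,f_\ell$ on $2^T$ there are $y_1,\ldots,y_\ell\subset T$ with
$\prod_kf_k(y_k)\ge Z(\qq)^{-|T|}\prod_{j<k}\qq_{jk}^{|y_j\cap y_k|}$.
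\end{lemma}

\begin{proof}
Generate sets $X_k$ with laws $f_k$ point by point. At a point $x$, let $p_k(x)$ be the $f_k$-probability that $x\in X_k$, given the earlier coordinates of $X_k$. Draw one uniform $u_x\in[0,1]$, and put $x$ into each $X_k$ for which $u_x\le p_k(x)$. By the chain rule,
\begin{equation}\label{eq:chain}
\EE\log\Big(Z(\qq)^{|T|}\prod_kf_k(X_k)\prod_{j<k}\qq_{jk}^{-|X_j\cap X_k|}\Big)=\sum_{x\in T}\EE\,\Delta(p(x)),
\end{equation}
and the right-hand side is non-negative.
\end{proof}

We also need a stability version. Let all $\qq_S$ equal $q$, with $q$ bounded away from $1$. As $r_{i+1}/r_i\le2q/(1+q)$, we may fix a constant $\kappa<1$ with $r_{i+1}\le\kappa^3r_i$ for all $i$. Put $e(y)=\sum_{j<k}|y_j\cap y_k|$. Call $f_1,\ldots,f_\ell$ \emph{$K$-flat} if
\[
\prod_kf_k(y_k)\le e^KZ^{-|T|}q^{e(y)}\qquad\text{for all }y_1,\ldots,y_\ell\subset T.
\]

\begin{lemma}\label{lem:stab}
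Let $f_1,\ldots,f_\ell$ be $K$-flat, and let $d_k(x)$ be the $f_k$-probability of containing $x$. Let $\pi_x$ sort $d(x)$, and let $\mu_k$ be the product measure that includes $x$ with probability $r_{\pi_x(k)}$. Then $\sum_kD(f_k\|\mu_k)=O(\Lambda^2K)$, where $\Lambda=\log(e/q)$.
\end{lemma}

\begin{proof}
Given $p$, call $k$ \emph{crowded} if $p_k>3/4$ or $\kappa p_j\le p_k\le p_j/\kappa$ for some $j\ne k$. In the second case, one of $p_j,p_k$ differs from its counterpart in~\eqref{eq:delta} by a factor of at least $1/\kappa$. So in both cases $\Delta(p)\ge cp_k$.

Modify the coupling above: at each point, with probability $\zeta=c'/\Lambda$, all crowded indices use their own independent uniform variables. The conditional expectation of the contribution of $x$ to $e(X)$ drops by $O(\zeta\Delta(p(x)))$. Thus, if $c'$ is small, the left-hand side of~\eqref{eq:chain} is still at least half of the right-hand side, and
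\begin{equation}\label{eq:def}
\sum_x\EE\,\Delta(p(x))\le2K.
\end{equation}

Let $\xi_k$ be the indicators produced in one step, conditioned on the past. We claim that for all reals $a_k$,
\[
\sum_k\Var(a_k\xi_k)=O(\Lambda V),\qquad\text{where }V=\Var\Big(\sum_ka_k\xi_k\Big).
\]
Conditioning on $u_x$ and on whether the modification is used shows that the crowded terms sum to at most $V/\zeta$. Hence the sum of the remaining $a_k\xi_k$ has variance $V'=O(V/\zeta)$. Number the remaining indices with $p_k>0$ so that $3/4\ge p_1$ and $p_{i+1}<\kappa p_i$. Their sum equals $0$ with probability at least $1/4$, and equals $a_1+\dots+a_i$ with probability at least $(1-\kappa)p_i$. So $p_i(a_1+\dots+a_i)^2=O(V')$ for each $i$. Taking differences gives $p_ia_i^2=O(V')$, which proves the claim.

For any function $g_k$, each increment of the Doob martingale of $g_k(X_k)$ has the form $a_k(\xi_k-p_k)$, with $a_k$ determined by the past. Summing the claim over the steps gives
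\[
\sum_k\Var g_k(X_k)=O(\Lambda)\Var\Big(\sum_kg_k(X_k)\Big).
\]
Take $g_k=\sqrt{p_k(x)}$. By~\eqref{eq:delta}, the sum $\sum_kg_k$ is within $\sqrt{\ell\Delta(p(x))}$ of the constant $\sum_i\sqrt{r_i}$. Since $d_k(x)=\EE p_k(x)$, we obtain
\[
\sum_k\EE\big(\sqrt{p_k(x)}-\sqrt{d_k(x)}\big)^2\le2\sum_k\Var\sqrt{p_k(x)}=O(\Lambda)\,\EE\Delta(p(x)).
\]
Sorting does not increase Euclidean distances. Hence the distance from $\sqrt{p(x)}$ to $(\sqrt{r_{\pi_x(k)}})_k$ is at most $2\|\sqrt{p(x)}-\sqrt{d(x)}\|+\sqrt{\Delta(p(x))}$. The lemma now follows from~\eqref{eq:hell},~\eqref{eq:def} and $D(f_k\|\mu_k)=\sum_x\EE D(p_k(x)\|r_{\pi_x(k)})$.
\end{proof}

\section{Counting sets in ordered systems}\label{sec:count}

In this section $n^{1/4}\le\sigma\le(1/2-\eps)Bn$. Given an ordered system, take independent \emph{counts} $\xi_{\pi,k}\sim\Bin(|A_\pi|,r_{\pi(k)})$ and put $Y_{kj}=\sum_{\pi:\,\pi(j)<\pi(k)}\xi_{\pi,k}$. Let $\omega(z)=q^z$ for $z\ge0$ and $\omega(z)=0$ for $z<0$. If each point of each $A_\pi$ is chosen independently with probability $r_{\pi(k)}$, a set $F$ appears with probability $q^{\sum_j|F\cap P_{kj}|}\prod_\pi(1+q^{\pi(k)})^{-|A_\pi|}$. Therefore
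\begin{equation}\label{eq:psi}
\frac{\prod_k|\ff_k|}{U(n,\sigma)}=\Psi:=\prod_k\Psi_k,\qquad\Psi_k=\EE\prod_{j\ne k}\omega(b_{kj}-Y_{kj}).
\end{equation}
For $S=\{j,k\}$, the mean of $Y_{kj}+Y_{jk}$ is $\bar m_S=\sum_\pi|A_\pi|\min_{i\in S}r_{\pi(i)}$. By~\eqref{eq:q}, $\sum_S\bar m_S=\sigma$. Outcomes with $\sigma-\sum Y_{kj}>L^2$ contribute at most $e^{-cL^2}$ to $\Psi$. Together with Chernoff's bound, this shows that
\begin{equation}\label{eq:means}
\Psi\ge n^{-O(1)}\quad\text{implies}\quad\bar m_S=\mm_S+O(L\sqrt\sigma)\text{ for all }S.
\end{equation}

\begin{claim}\label{cl:matrix}
Assume the hypotheses of Theorem~\ref{thm:main}. For each pair $S$ choose an order $\pi_S$ that places $S$ at levels $0,1$, and let $\Gamma_{S',S}=\min_{k\in S'}r_{\pi_S(k)}$. For every vector $y$ there is $w$ with $\Gamma w=y$, $\sum w_S=\frac n\sigma\sum y_S$ and $\|w\|_1=O(\frac n\sigma\|y\|_1)$. For $y=\mm/n$ we may take $w\ge0$.
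\end{claim}

\begin{proof}
Subtract $r_2$ from every entry of $\Gamma$. The resulting matrix $Q$ has diagonal entries $r_1-r_2$, non-positive other entries, and column sums $\sigma/n-Br_2\ge B\eps\sigma/n$. Write $Q=(r_1-r_2)(I-P)$ and expand $Q^{-1}$ as a geometric series. This shows that $Q^{-1}$ is non-negative with column sums $O(n/\sigma)$. Take $w=Q^{-1}\big(y-r_2\frac n\sigma(\sum y_S)\mathbf1\big)$.
\end{proof}

\begin{lemma}\label{lem:cont}
Assume the hypotheses of Theorem~\ref{thm:main} and $\sigma\ge n^{1/3}$. Let $N=n+O(n^{1-c})$ and $\mm'_S=\mm_S+O(\sigma n^{-c})$, where $0<c\le1/3$ is fixed. If $\Psi'=t(N,\ell,\mm')/U(N,\sigma')$ is at least $n^{-O(1)}$, then $t(n,\ell,\mm)/U(n,\sigma)\ge(1-o(1))\Psi'$.
\end{lemma}

\begin{proof}
Primes refer to an optimal ordered system for $(N,\mm')$. The logarithmic derivative of $\sum ir_i$ with respect to $\log q$ is at least $1/2$, so $q'/q$ and $r_i'/r_i$ are $1+O(n^{-c})$. An order that does not start with $S$ contributes at most $r'_2$ per point to $\bar m'_S$. By~\eqref{eq:means} and $\mm_S\ge r_2n+\eps\sigma$, some order $\pi_S$ starting with $S$ therefore has $|A'_{\pi_S}|=\Omega(n)$.

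Let $\bar m''$ be the vector of means computed from the old sizes and the new probabilities $r_i$. The vector $y=\bar m'+\mm-\mm'-\bar m''$ has norm $O(\sigma n^{-c})$ and coordinate sum $(n-N)\sigma/n$. Apply Claim~\ref{cl:matrix} to $y$ and round $w$, preserving its sum. Changing each $|A'_{\pi_S}|$ by $w_S=O(n^{1-c})$ gives a partition of $[n]$ with $\bar m=\bar m'+\mm-\mm'+O(1)$.

Choose integers $u_{\pi,k}=\EE\xi_{\pi,k}-\EE\xi'_{\pi,k}+O(1)$, with $u_{\pi,k}=0$ whenever $\EE\xi'_{\pi,k}<n^{c/2}$. Put $b_{kj}=b'_{kj}+\sum_{\pi(j)<\pi(k)}u_{\pi,k}$. Then $b_{kj}+b_{jk}=\mm_{jk}+O(1)$. The shift at level $1$ of $\pi_S$ affects only the pair $S$, and its count has mean $\Omega(\sigma)$. Adjusting these shifts by $O(1)$ makes all the equalities exact.

Compare an old count $\xi'$, of mean $a$, with the new count $\xi$ and shift $u$. We have $\PP(\xi=z+u)=(1+o(1))\PP(\xi'=z)$ uniformly in the following ranges. If $a\ge n^{c/2}$, this holds for $|z-a|\le L\sqrt a$, by the local de Moivre--Laplace theorem. If $a<n^{c/2}$, it holds for $z\le2n^{c/2}$, directly from the binomial formula. Old outcomes outside these ranges, or with $\sigma'-\sum Y'_{kj}>L^2$, contribute $e^{-\Omega(L^2)}=o(\Psi')$. For the other outcomes, the shift preserves all the differences $b_{kj}-Y_{kj}$, and replacing $q'$ by $q$ changes the product in~\eqref{eq:psi} by a factor $1+o(1)$. Thus $\Psi\ge(1-o(1))\Psi'$.
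\end{proof}

\section{Sketch of the proof of Theorem~\ref{thm:main}}\label{sec:sketch}

We transform extremal families into an ordered system and lose only a factor $1-o(1)$. First, we fix the traces on a set of points whenever this improves a normalized product. This step resembles the spread approximations of Kupavskii and Zakharov~\cite{KZ}. Only a polynomial factor can be gained, so few points are fixed. By Lemma~\ref{lem:stab}, the families then look like product measures on small sets, and such a set can be made symmetric almost for free.

The key step is to enlarge a symmetric set one point at a time. Different families meet this set in very different numbers of points. We show that, as a consequence, a new point can be inserted without decreasing the product, apart from negligible deletions. In the end at most $\ell!$ symmetric sets cover the remaining points, and the families lie in an ordered system. Lemma~\ref{lem:cont} restores the original parameters. A different symmetrization, of Zykov type, was used for fixed $\mm$ in~\cite{KN2}.

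\section{Proof of the lower bounds}\label{sec:lower}

\emph{Theorem~\ref{thm:small}.} We use the construction of~\cite{KN1}. For $j<k$, give at least $\lfloor\mm_{jk}n/\sigma\rfloor$ points to an order starting with $j,k$, using all $n$ points. Put $b_{kj}=\mm_{jk}$ and $b_{jk}=0$. Counting the sets that use only levels $0$ and $1$ gives
\begin{equation}\label{eq:lowsmall}
t(n,\ell,\mm)\ge2^n\prod_S\binom{\lfloor\mm_Sn/\sigma\rfloor}{\mm_S}\ge(1-\sigma/n)^\sigma M(n,\mm).
\end{equation}

\emph{Theorem~\ref{thm:poly}.} Let $p$ be a random vector in $[0,1]^\ell$ that takes at most $B+2$ values and satisfies $\EE\min(p_j,p_k)\le\mm_{jk}/n$ for all pairs. For a value $p$ of probability $w$, reserve $s=\lfloor wn\rfloor$ points and assign them an order that sorts $p$. Let the sets of the $k$-th family contain exactly $\lfloor p_ks\rfloor$ of these points, and no unreserved points. These families lie in an ordered system for $\mm$. As $\log\binom s{\lfloor p_ks\rfloor}\ge wnH(p_k)-C\log(n+1)$ with an absolute $C$, we get
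\begin{equation}\label{eq:types}
t(n,\ell,\mm)\ge(n+1)^{-C\ell^3}\exp\Big(n\,\EE\sum_kH(p_k)\Big).
\end{equation}
Since $\min\Delta=0$,
\[
\frac{\log U^*(n,\mm)}n=\inf_{\lambda\ge0}\max_p\Big[\sum_kH(p_k)+\sum_{j<k}\lambda_{jk}\Big(\frac{\mm_{jk}}n-\min(p_j,p_k)\Big)\Big].
\]
Apply the minimax theorem on the compact convex hull of the points $\big(\sum_kH(p_k),(\min(p_j,p_k))_{j<k}\big)$ of $\mathbb R^{B+1}$, and then Carath\'eodory's theorem. This yields a random vector as above for which the exponential in~\eqref{eq:types} equals $U^*(n,\mm)$.

\emph{Theorem~\ref{thm:main}.} Suppose $\sigma\ge n^{1/3}$. Take $w$ from Claim~\ref{cl:matrix} with $y=\mm/n$, and let $p=(r_{\pi_S(k)})_k$ with probability $w_S$. Since $n\sum_iH(r_i)=\log U(n,\sigma)$, inequality~\eqref{eq:types} gives
\begin{equation}\label{eq:lowmain}
t(n,\ell,\mm)\ge n^{-O(1)}U(n,\sigma).
\end{equation}

\emph{Theorem~\ref{thm:linear}.} Let $w$ attain $R$ and be supported on $a$ orders. Use only these orders, with $|A_\pi|=w_\pi n+O(1)$. Choose integer values of the counts within $O(1)$ of their means, and low enough that the resulting values $y_{kj}$ of $Y_{kj}$ satisfy $m-O(1)\le y_{kj}+y_{jk}\le m$. Choose $b_{kj}\ge y_{kj}$. The linear map from $(\xi_{\pi,k})_\pi$ to $(Y_{kj})_j$ has rank $R_k(w)$. So $\Omega(n^{(a-R_k(w))/2})$ integer vectors within $\sqrt n$ of the mean are mapped to $(y_{kj})_j$, and each has probability $\Omega(n^{-a/2})$. Hence $\Psi_k=\Omega(n^{-R_k(w)/2})$ and $\Psi=\Omega(n^{-R/2})$.

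\section{Proof of the upper bounds}\label{sec:upper}

The upper bound in Theorem~\ref{thm:poly} follows from Lemma~\ref{lem:coupling}, applied to the uniform distributions on the $\ff_k$.

\subsection{Small intersections}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We may assume $\sigma>0$. Put $\theta=\sigma/n$, and choose $0\le N\le n$ and $0\le\mm'\le\mm$ to maximize
\[
\rho=s^*(N,\ell,\mm')\,(2e^{\theta/2})^{n-N}\,2^{\sigma'-\sigma}/M(n,\mm').
\]
It suffices to prove $\rho\le1+O(\sigma^2/n)$. Take extremal families for $(N,\mm')$. They are down-closed, so all degrees are at most $1/2$. Lowering an entry of $\mm'$ by one multiplies $M(n,\mm')$ by at most $e\theta$. Fixing the traces on a point $x$ and using the maximality of $\rho$, we get, for each $I\subset[\ell]$,
\[
\prod_{k\in I}d_k(x)\prod_{k\notin I}(1-d_k(x))\le\tfrac12e^{-\theta/2}(2e\theta)^{\binom{|I|}2}.
\]
The case $I=\varnothing$ shows that the largest degree of $x$ is at least $1/(2\ell)$ and the second largest is at least $\theta/(4\ell)$. The case $|I|=3$ then shows that all its other degrees are $O(\theta^2)$.

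We now prune as in~\cite{KN1}. For each $x$, delete the sets containing $x$ from all families except the two of largest degree. Each family loses a proportion $O(\sigma^2/n)$. The ground set splits into parts $A_S$, each used only by the two families in $S$. By Theorem~\ref{thm:RS}, the product of the new sizes is at most
\[
2^N\prod_S\binom{|A_S|}{\le\mm'_S}\le2^N\prod_S\frac{(|A_S|+\mm'_S)^{\mm'_S}}{\mm'_S!}\le2^{N-n}\Big(\frac{N+\sigma'}n\Big)^{\sigma'}M(n,\mm'),
\]
where the last step is the weighted AM--GM inequality. With $\tau=1-N/n\in[0,1]$, this gives
\[
\log\rho\le O(\sigma^2/n)-\sigma'\tau+\sigma\tau/2-(\sigma-\sigma')\log2\le O(\sigma^2/n).\qedhere
\]
\end{proof}

\subsection{Blocks}

Let $q$ be bounded away from $1$. A \emph{system} consists of a ground set $V$, a vector $\mm'$, and non-empty $\mm'$-overlapping families $\ff_k\subset2^V$. Its \emph{weight} is $\Phi=q^{\sigma'}Z^{-|V|}\prod_k|\ff_k|$. By Theorem~\ref{thm:poly}, $\Phi\le1$.

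Let $X_k$ be uniform on $\ff_k$. The \emph{traces} on $T\subset V$ are the laws $f_k$ of $X_k\cap T$. If all $f_k(y_k)>0$, the families $\ff_k(y_k,T)$ form a system on $V\setminus T$ with vector $(\mm'_{jk}-|y_j\cap y_k|)$. We call it a \emph{section}. Its weight is
\begin{equation}\label{eq:section}
\Phi\cdot Z^{|T|}q^{-e(y)}\prod_kf_k(y_k).
\end{equation}
In particular, the traces on any set are $\log(1/\Phi)$-flat.

Fix $h\in[\ell-1]$ and $\delta=(1-\kappa)/20$. Define the \emph{windows}
\[
W_i(s)=\{a\in\mathbb Z_{\ge0}:|a-r_is|\le\delta r_{\min(i,h-1)}s\}\quad(i\le h),\qquad W_i(s)=\{0\}\quad(i>h).
\]
We only consider $s$ for which $r_{h-1}s$ exceeds a large constant. Then, for $i\le h$, the windows are non-empty integer intervals $[u_i,v_i]$, with $v_{i+1}+1<u_i$ for $i<h$. By Chernoff's bound,
\begin{equation}\label{eq:tail}
\PP\big(\Bin(s,r_i)\notin W_i(s)\big)\le2e^{-cr_{h-1}s}\qquad(i\le h).
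\end{equation}
A set $T$ is a \emph{$\pi$-block} if each $\ff_k$ is invariant under permutations of $T$ and $|F\cap T|\in W_{\pi(k)}(|T|)$ for all $F\in\ff_k$.

\begin{claim}\label{cl:ordered}
If disjoint blocks cover $V\setminus E$, then the system is contained in an ordered system with exceptional set $E$.
\end{claim}

\begin{proof}
Let $A_\pi$ be the union of the given $\pi$-blocks. Let $b_{kj}(y)$ be the maximum of $|F\cap P_{kj}|$ over $F\in\ff_k$ with $F\cap E=y$, or $-\infty$ if there is no such $F$. Take sets attaining $b_{kj}(y)$ and $b_{jk}(y')$. By symmetry, we may assume that their traces on every block are nested. The windows decrease with the level, so the two sets share exactly $b_{kj}(y)+b_{jk}(y')+|y\cap y'|$ points. This number is therefore at most $\mm'_{jk}$. If $E=\varnothing$, increase the bounds to obtain equality.
\end{proof}

To produce blocks we use chains, as in Lubell's proof of the LYM inequality. Arrange $T$ in a line, with initial segments $I_0\subset I_1\subset\cdots$, and define the \emph{symmetrization}
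\[
\GG_k=\{y\cup F:\ y\subset T,\ F\in\ff_k(I_{|y|},T)\}.
\]
Since $|y\cap y'|\le|I_{|y|}\cap I_{|y'|}|$, these families are $\mm'$-overlapping. Symmetrization preserves all blocks disjoint from $T$, and so do the deletions in the next two lemmas.

\begin{lemma}[Creating a block]\label{lem:seed}
Let $|T|=s$, and let $\mu_k$ be the product measure on $2^T$ of density $r_{\pi(k)}$. Suppose that the traces on $T$ satisfy $\sum_kD(f_k\|\mu_k)\le\theta^2$. Then $T$ can be made a $\pi$-block while multiplying the weight by at least
$1-O(\theta)-\sum_i\PP(\Bin(s,r_i)\notin W_i(s))$, provided this number is positive.
\end{lemma}

\begin{proof}
For a random arrangement, $\sum_k\sum_a\binom sa|f_k(I_a)-\mu_k(I_a)|$ has expectation $\sum_k\|f_k-\mu_k\|_1=O(\theta)$. Symmetrize along an arrangement for which this sum is $O(\theta)$, and delete the sets that violate the windows. The size of the $k$-th family is multiplied by $\sum_{a\in W_{\pi(k)}(s)}\binom saf_k(I_a)$, which gives the bound.
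\end{proof}

\begin{lemma}[Enlarging a block]\label{lem:grow}
Let $T$ be a $\pi$-block of size $s$, and index the families by their levels. Let $x\notin T$ satisfy $|d_i(x)-r_i|\le\delta r_{\min(i,h-1)}$ for all $i\le h$.

(a) Some symmetrization on $T\cup\{x\}$, followed by deleting the sets that meet $T\cup\{x\}$ at levels $i>h$, multiplies the weight by at least $\prod_{i>h}(1-d_i(x))$.

(b) If the resulting traces on $T\cup\{x\}$ are $K$-flat, then deleting a proportion at most $2e^{K-cr_{h-1}s}$ of each family makes $T\cup\{x\}$ a $\pi$-block.
\end{lemma}

\begin{proof}
(a) Place $x$ after exactly $j$ points of $T$, where $0\le j\le s$. At a level $i>h$ we keep precisely the old sets that avoid $x$. For $i\le h$, let $f_i(a,1)$ and $f_i(a,0)$ be the probabilities that $|X_i\cap T|=a$ and that $X_i$ does, or does not, contain $x$. By the symmetry in $T$, the size of the $i$-th family is multiplied by
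\[
g_i(j)=\sum_{a\le j}f_i(a,0)\frac{s+1}{s+1-a}+\sum_{a\ge j}f_i(a,1)\frac{s+1}{a+1}.
\]
We must show that $G=\max_j\prod_{i\le h}g_i(j)$ is at least $1$.

The function $\nu_i=g_i/(s+1)$ is a probability distribution: sample $X_i$, put $a=|X_i\cap T|$, and choose $j$ uniformly from $[0,a]$ if $x\in X_i$ and from $[a,s]$ otherwise. Let $\alpha_i=\nu_i(j<u_i)$ and $\beta_i=\nu_i(j>v_i)$. For $i<h$,
\[
\alpha_i\ge\frac{d_i(x)u_i}{v_i+1}\ge(1-4\delta)r_i,\qquad
1-\beta_{i+1}\le d_{i+1}(x)+\frac{v_{i+1}-u_{i+1}+1}{s+1-v_{i+1}}\le r_{i+1}+7\delta r_i.
\]
As $r_{i+1}\le(1-20\delta)r_i$, it follows that $\alpha_i+\beta_{i+1}\ge1$.

For $i<h$, the function $g_i$ equals a positive constant $g_i^-$ on $j<u_i$. For $i>0$, it equals a positive constant $g_i^+$ on $j>v_i$. With all indices in $[0,h]$, put
\[
C_i=\prod_{k<i}g_k^-\prod_{k>i}g_k^+,\qquad G_i=\prod_{k\le i}g_k^-\prod_{k>i}g_k^+\quad(i<h).
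\]
Then $\prod_{i\le h}C_i=\prod_{i<h}G_i$. For $v_{i+1}<j<u_{i-1}$, with the undefined inequality omitted when $i=0$ or $i=h$, we have $C_ig_i(j)=\prod_kg_k(j)\le G$. This range includes the gaps adjacent to the $i$-th window, so $C_ig_i(j)\le G$ for all $j$. Moreover, $C_ig_i(j)=G_i$ for $j<u_i$ when $i<h$, and $C_ig_i(j)=G_{i-1}$ for $j>v_i$ when $i>0$. In particular, $G_i\le G$.

The quantity $\EE_{\nu_i}\log g_i$ is a relative entropy, so it is non-negative. Consequently,
\begin{align*}
\sum_{i<h}\log G_i\le\sum_{i\le h}\EE_{\nu_i}\log(C_ig_i)
&\le(h+1)\log G-\sum_{i<h}(\alpha_i+\beta_{i+1})\log\frac G{G_i}\\
&\le\log G+\sum_{i<h}\log G_i.
\end{align*}
Hence $G\ge1$.

(b) A set of the new $i$-th family meets $T'=T\cup\{x\}$ in $a_i$ points, where $a_i\in[u_i,v_i+1]$ for $i\le h$ and $a_i=0$ otherwise. So $a_0\ge a_1\ge\cdots$ always holds. Apply flatness to nested sets of these sizes. By symmetry, uniform members $X_i'$ of the new families satisfy
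\[
\prod_i\PP(|X'_i\cap T'|=a_i)\le e^K\prod_i\PP(\Bin(s+1,r_i)=a_i).
\]
For a given $i\le h$, sum over all tuples with $a_i\notin W_i(s+1)$ and use~\eqref{eq:tail}.
\end{proof}

\subsection{Blocks cover almost all points}

\begin{proposition}\label{prop:reduce}
Suppose that $n^{1/3}\le\sigma\le(1/2-\eps)Bn$ and that $\Phi_0=s^*(n,\ell,\mm)/U(n,\sigma)\ge n^{-O(1)}$. Then there are $N\le n$ and $\mm'\le\mm$ with $n-N=O(n^{1-c})$, $\sigma-\sigma'=O(\sigma n^{-c})$ and
\[
t(N,\ell,\mm')/U(N,\sigma')\ge(1-o(1))\Phi_0.
\]
\end{proposition}

\begin{proof}
Let $h$ be the least $i\in[\ell-2]$ with $nq^{i+1/4}\le1$, and let $h=\ell-1$ if there is none. Then $nq^{h-3/4}>1$, whence $q^{1-h}\le n^{1-1/(4\ell)}$. If $h<\ell-1$, then also $q\le n^{-1/\ell}$ and $q^{h+1/2}\le n^{-1-1/(4\ell)}$. Put
\[
s_0=\lceil L^2q^{1-h}\rceil,\qquad\eta=q^{h-1}L^{-7}.
\]
Consider systems with $V\subset[n]$ and $\mm'\le\mm$, equipped with disjoint blocks of size at least $s_0$, at most one for each order. Points outside these blocks are \emph{free}. Choose such a system to maximize the score
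\[
\log\Phi-\eta(n-|V|)+\frac{\text{number of blocks}}L+\frac{\text{total size of the blocks}}{nL}.
\]
Extremal families with no blocks have score $\log\Phi_0$. Hence $\Phi\ge(1-o(1))\Phi_0$ and $n-|V|=O(L/\eta)$. By~\eqref{eq:section} and maximality, the traces on any set $T$ of free points are $\eta|T|$-flat.

\emph{Degrees.} Give each free point $x$ a \emph{type}, namely an order that sorts $d(x)$, and index its degrees by level. Applying~\eqref{eq:chain} to $T=\{x\}$ gives $\Delta(d(x))\le\eta$. By~\eqref{eq:delta},
\[
d_i(x)=r_i+o(r_{\min(i,h-1)})\qquad\text{for all }i.
\]
If $h<\ell-1$, apply flatness with $y_i=\{x\}$ for $i\le h+1$ and $y_i=\varnothing$ otherwise. Since $d_i(x)=\Theta(q^i)$ for $i<h$, and all degrees are at most $2/3$, we get $d_h(x)d_{h+1}(x)=O(q^{2h+1})$. Thus $d_i(x)=O(q^{h+1/2})=o(1/(nL))$ for all $i>h$.

\emph{Free points.} Suppose that there are a $\pi$-block and a free point of type $\pi$. Apply Lemma~\ref{lem:grow}. The weight remains at least $n^{-O(1)}$, so $K=O(L)$ in part (b), while $r_{h-1}s\ge L^2/2$. Hence $\log\Phi$ drops by at most $o(1/(nL))$ and the score increases, a contradiction.

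Suppose instead that there is no $\pi$-block, but there are $s_0$ free points of type $\pi$. By Lemma~\ref{lem:stab}, we may apply Lemma~\ref{lem:seed} to them with $\theta^2=O(L^2\eta s_0)=O(L^{-3})$. The windows at levels $i\le h$ fail with probability $O(e^{-cL^2})$. Those at levels $i>h$, if any, fail with probability $O(s_0q^{h+1})=O(L^2n^{-2/\ell})$. So $\log\Phi$ drops by at most $o(1/L)$, and again the score increases.

It follows that fewer than $\ell!\,s_0$ points are free. By Lemma~\ref{lem:coupling} and~\eqref{eq:section}, some section on the set of all free points has weight at least $\Phi$. Let $N,\mm'$ be its parameters. Then $n-N=O(L^8q^{1-h})=O(n^{1-c})$. By Claim~\ref{cl:ordered}, this section lies in an ordered system. As $U(N,\sigma')\le q^{-\sigma'}Z^N$, we obtain $t(N,\ell,\mm')/U(N,\sigma')\ge\Phi$.

It remains to estimate $\sigma'$. Put $z=\sigma^{-1/2}$. Theorem~\ref{thm:poly} with all $\qq_S=qe^{-z}$ and Taylor's formula give
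\[
-O(L)\le\log\Phi\le z\sigma'+N\log\frac{Z(qe^{-z})}{Z(q)}=z\Big(\sigma'-\frac{N\sigma}n\Big)+O(1).
\]
So $\sigma'\ge N\sigma/n-O(L\sqrt\sigma)=\sigma-O(\sigma n^{-c})$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:linear}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\sigma<n^{1/3}$, use Theorem~\ref{thm:small} and~\eqref{eq:lowsmall}. Otherwise~\eqref{eq:lowmain} allows us to apply Proposition~\ref{prop:reduce}, and Lemma~\ref{lem:cont} gives $t\ge(1-o(1))s^*$.

For the last assertion, note that a constant vector has $m/n-r_2\ge(r_1-(B-2)r_2)/B$. If $\ell=3$ and $m\le(1/2-\eps)n$, this is $\Omega(\sigma/n)$. If $m\le4n/\ell^4$, then $r_1\le Bm/n\le1/(B+1)$, so $q\le1/B$ and $r_2\le r_1(B+1)/B^2$. The same conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
(i) We prove slightly more:
\begin{equation}\label{eq:robust}
s^*(n,\ell,\mm)=O(n^{-R/2})\,U(n,\sigma)\qquad\text{whenever }\mm_S/n\to\alpha\text{ for all }S.
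\end{equation}
If this fails, Proposition~\ref{prop:reduce} gives a sequence of ordered systems on $N\sim n$ points, with $\mm'_S/N\to\alpha$ and $n^{R/2}\Psi\to\infty$. Pass to a subsequence on which $|A_\pi|/N\to w_\pi$. By~\eqref{eq:means}, $w$ is feasible. For each $k$, choose $R_k(w)$ orders with $w_\pi>0$ whose vectors in the definition of $R_k(w)$ are independent. Once the other counts are fixed, $(Y_{kj})_j$ determines the chosen counts $\xi_{\pi,k}$. So each value of $(Y_{kj})_j$ has probability $O(n^{-R_k(w)/2})$. Since $\sum_z\omega(z)=O(1)$, we get $\Psi=O(n^{-R/2})$, a contradiction.

(ii) Here $q$ is bounded away from $0$ and $1$, and we take $h=\ell-1$. Choose $0<\gamma\le1$ with $e^{\ell!\gamma}\le1+\eps$, and then a large constant $s_0$. Consider systems with ground set $[n]$ and vector $m$, equipped with blocks as in Proposition~\ref{prop:reduce}. Choose one to maximize
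\[
\log\Phi+\sum_{\text{blocks }T}\Big(\gamma-\frac1{|T|}\Big).
\]
Its product of sizes is at least $s^*(n,\ell,m)/(1+\eps)$, so $\Phi=\Omega(n^{-R/2})$. By~\eqref{eq:robust}, any section on at most $\sqrt n$ points has weight $O(n^{-R/2})$. Hence the traces on any set of at most $\sqrt n$ points are $K$-flat, for a constant $K$ independent of $s_0$. The same holds for any system with these parameters and weight at least $\Phi$.

Suppose that there are $J$ free points. Among them we find at least $J/s_0-\ell!$ disjoint groups, each consisting of $s_0$ points of one type. Apply Lemma~\ref{lem:stab} to the $J$ points. By superadditivity, some group, of type $\pi$ say, satisfies the hypothesis of Lemma~\ref{lem:seed} with $\theta^2=O(s_0/J)$.

Let $J$ be large in terms of $s_0$ and $\gamma$. If there is no $\pi$-block, we create one at a cost of $O(\theta+e^{-cs_0})<\gamma-1/s_0$ in $\log\Phi$. If there is a $\pi$-block of size $s$, then by Pinsker's inequality Lemma~\ref{lem:grow} applies to any point of the group. The cost is $O(e^{-cs})$ if $s+1\le\sqrt n$, and $n^{O(1)}e^{-cs}$ otherwise. Both are less than $1/s-1/(s+1)$. In each case we contradict maximality. So fewer than $J$ points are free, and Claim~\ref{cl:ordered} finishes the proof.
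\end{proof}

\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

By Theorem~\ref{thm:main}, we have to maximize $\Psi$ in~\eqref{eq:psi}. In part (ii) we may assume $\sigma\ge n^{1/3}$, since otherwise Theorem~\ref{thm:small} and Stirling's formula suffice. By~\eqref{eq:lowmain} and~\eqref{eq:means}, an optimal system has $\bar m_S\sim m$. Let $\zeta_{kj}$ be the sum of $\xi_{\pi,k}$ over the orders starting with $j,k$. It is binomial, with variance $a_{kj}$ say, and it contributes only to $Y_{kj}$.

(i) Let $n_S$ be the number of points whose order starts with $S$. Then $\bar m_S=r_2n+(r_1-r_2)n_S$, so $n_S\sim n/3$ and $a_{kj}+a_{jk}\sim v_1$. For $\{i,j,k\}=[3]$ we have $(Y_{ki},Y_{kj})=(\xi+\zeta_{ki},\xi+\zeta_{kj})$, where $\xi$ is an independent binomial with variance $\sim v_2\to\infty$. Conditioning on $\zeta_{ki},\zeta_{kj}$ gives
\begin{equation}\label{eq:one}
\Psi_k\le\frac{1+o(1)}{(1-q^2)\sqrt{2\pi v_2}}.
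\end{equation}
If $a_{ki}+a_{kj}\to\infty$, we also have
\begin{equation}\label{eq:two}
\Psi_k\le\frac{1+o(1)}{2\pi(1-q)^2\sqrt{D_k}},\qquad D_k=v_2(a_{ki}+a_{kj})+a_{ki}a_{kj}.
\end{equation}
Indeed, each value of $(Y_{ki},Y_{kj})$ has probability at most $(1+o(1))/(2\pi\sqrt{D_k})$. To see this, apply the local limit theorem to the two binomials of largest variance and average over the third. Along subsequences, the third is either asymptotically normal or of negligible variance.

Pass to a subsequence on which all $a_{kj}/v_1$ converge. If $a_{ki}+a_{kj}=\Omega(v_1)$ for every $k$, then~\eqref{eq:two} gives $\Psi=O((v_1v_2)^{-3/2})$, which is of smaller order than the claimed value. Otherwise we may assume $a_{12},a_{13}=o(v_1)$, so that $a_{21},a_{31}\sim v_1$. Then
\[
D_2D_3\sim\big(v_1v_2+(v_1+v_2)a_{23}\big)\big(v_1v_2+(v_1+v_2)a_{32}\big)\ge(1-o(1))v_1^2v_2(v_1+2v_2).
\]
Now~\eqref{eq:one} for $k=1$ and~\eqref{eq:two} for $k=2,3$ give the upper bound.

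For the lower bound, give $n/3+O(1)$ points to each of the orders that list the families as $(1,2,3)$, $(1,3,2)$ and $(2,3,1)$. Put $b_{12}=b_{13}=b_{23}=\lfloor r_2n/3\rfloor$. Then $Y_{12}=Y_{13}$, $a_{23}=0$, and every $b_{kj}$ is $\EE Y_{kj}+O(1)$. By the local limit theorem, the estimates just used are asymptotic equalities.

(ii) Now $q\to0$, and the levels from $2$ onwards contribute $O(nq^2)=o(m)$ to $\bar m_S$. So $a_{kj}+a_{jk}\sim m$. Conditioning on the counts at these levels gives
\[
\Psi\le\prod_{k\ne j}\min\Big\{1,\frac{\max_z\PP(\zeta_{kj}=z)}{1-q}\Big\}.
\]
If both $a_{kj}$ and $a_{jk}$ exceed $m^{2/3}$, the pair $\{j,k\}$ contributes $O(m^{-2/3})$. Otherwise one of them is $\sim m$, and the pair contributes at most $(1+o(1))(2\pi m)^{-1/2}$. This proves the upper bound.

For each arc $k\to j$ of the tournament, put $b_{kj}=m$ and $b_{jk}=0$. Let $\pi_{\{j,k\}}$ start with $j,k$, and fill each of the levels $2,\ldots,h$ with a common in-neighbour of the earlier vertices. By Claim~\ref{cl:matrix}, we can distribute the points among these orders so that $\bar m_S=m+O(1)$ for all $S$. Since $nq^{h+1}\to0$ and $nq^2=o(m)$, with probability $1-o(1)$ all counts at levels greater than $h$ vanish and those at levels $2,\ldots,h$ are within $o(\sqrt m)$ of their means. Given such values, $Y_{jk}=0$ for every arc $k\to j$. The $B$ events $Y_{kj}=m$ are then independent, and each has probability $\sim(2\pi m)^{-1/2}$. Hence $\Psi\ge(1-o(1))(2\pi m)^{-B/2}$.\qed

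\end{document}
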